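\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\la{\langle}
\def\ra{\rangle}
\def\ax{{\la x\ra}}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\les{\lesssim}
\def\te{\tilde\eta}
\def\Ag{{\mathcal A}}
\def\Cg{{\mathcal C}}
\def\Dg{{\mathcal D}}
\def\Eg{{\mathcal E}}
\def\Gg{{\mathcal G}}
\def\Hg{{\mathcal H}}
\def\Ng{{\mathcal N}}
\def\Pg{{\mathcal P}}
\def\Rg{{\mathcal R}}
\def\Sg{{\mathcal S}}
\def\Tg{{\mathcal T}}
\def\Wg{{\mathcal W}}
\def\Xg{{\mathcal X}}
\def\mg{{\mathfrak m}}

\begin{document}

\title[Small solitons and long range scattering in $\R^2$]
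{Asymptotic stability of small solitons for two dimensional nonlinear Schr\"odinger equations down to the long range power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of all small localized solutions of $i\pa_tu=(-\Delta+V)u+\lambda|u|^{p-1}u$ in $\R^2$ for every $p\geq2$, including the long range power $p=2$. The operator $-\Delta+V$ is either nonnegative, with no condition at the threshold, or has one negative eigenvalue and is regular at zero. Every solution is the sum of a part which converges to a standing wave and radiation which decays like $t^{-1}$ in $L^\infty$. The radiation is asymptotically free if $p>2$ and has a logarithmic phase correction if $p=2$. Convergence to a standing wave was previously known for $p>5/2$. For nonnegative operators which are regular at zero we also find the leading term in bounded regions. It has size $t^{-1}(\log t)^{-2}$ and, if $p=2$, a phase proportional to $\log\log t$.
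\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H=-\Delta+V$ be the Schr\"odinger operator on $\R^2$ with a real potential $V\in C^1(\R^2)$ such that $|V(x)|+|\nabla V(x)|\leq C_k\ax^{-k}$ for all $k$, where $\ax=(1+|x|^2)^{1/2}$. Its spectrum consists of the absolutely continuous part $[0,\infty)$ and finitely many nonpositive eigenvalues. We write $P_c$ for the projection onto the absolutely continuous subspace. The behavior of $H$ at the threshold is described by
\[
\Ng_\infty=\{\ph\in L^\infty(\R^2)\colon H\ph=0\}.
\]
One says that $H$ is \emph{regular at zero} if $\Ng_\infty=\{0\}$ and \emph{singular} otherwise. A nonzero $\ph\in\Ng_\infty$ is an $s$-wave resonance if it has a nonzero limit at infinity, and a $p$-wave resonance if it tends to zero but is not in $L^2$ (\cite{JN,Y}).

Yajima \cite{Y} proved that the absence of $p$-wave resonances is necessary and sufficient for the wave operators of $H$ to be bounded in $L^q$ for all $1<q<\infty$. The endpoints were settled by Cheng, Miao and Yao \cite{CMY}. Such results transfer the decay estimates of $e^{it\Delta}$ to $e^{-itH}P_c$, and a principal use of those estimates is the nonlinear equation
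\begin{equation}\label{nls}
i\pa_tu=Hu+N(u),\qquad u(0)=u_0,
\end{equation}
whose model is $N(u)=\lambda|u|^{p-1}u$, $\lambda\in\R$. A negative eigenvalue of $H$ produces small standing waves of \eqref{nls}, and one expects every small solution to resolve into a standing wave and radiation. Even when $V=0$, the argument by $L^{q'}$--$L^q$ decay requires $p>1+\sqrt2$ (\cite{St}). The expected picture, however, extends to $p=2$, where $|u|^{p-1}\sim t^{-1}$ ceases to be integrable in time. For $p\leq2$ the radiation cannot be asymptotically free (see \cite{MN}).

We recall what is known. For $V=0$ and the long range power, modified wave operators in dimensions two and three were constructed in \cite{GO}, and the initial value problem for small data was solved by Hayashi and Naumkin \cite{HN}. In one dimension the theory has been extended to potentials: see \cite{CGV} for all short range powers, \cite{Na,GPR} for the long range power, and \cite{Ch} for the long range power with a bound state. For the three dimensional Hartree equation with a potential see \cite{Xi}, and for a commutator approach to equations with variable coefficients see \cite{OPT}.

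The asymptotic stability of small standing waves goes back to Soffer and Weinstein \cite{SW}; see also \cite{GNT}. In two dimensions, when $H$ has one negative eigenvalue and is regular at zero, it was proved by Mizumachi \cite{Mi} in the energy space for $p\geq3$ and by Kirr and Zarnescu \cite{KZ} for $p>5/2$. Without bound states, Georgiev and Li \cite{GL} proved scattering for $p>2$ and a class of nonnegative potentials. We know of no result with a bound state for $2\leq p\leq5/2$, and of none on the asymptotics for the initial value problem with $p=2$ and $V\neq0$.

In this paper we treat the whole range $p\geq2$. We assume that $N(u)=g(|u|)u$ with a real $g\in C^4((0,\infty))$ and that, for some $\mu\in\R$ and $\kappa>0$,
\begin{equation}\label{g}
|g^{(k)}(r)|\leq Cr^{1-k}\ \ (0\leq k\leq4),\quad |g(r)-\mu r|\leq Cr^{1+\kappa},\quad 0<r\leq1 .
\end{equation}
In the model case $\mu=\lambda$ if $p=2$ and $\mu=0$ if $p>2$. We write $\|v\|_q=\|v\|_{L^q}$, let $H^{s,k}$ be the space with norm $\|v\|_{s,k}=\|\ax^kv\|_{H^s}$, and put $\Sigma=H^2\cap H^{0,2}$.

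If $H$ has exactly one negative eigenvalue $-\omega_0$, let $\psi>0$ be the normalized eigenfunction. Then \eqref{nls} has standing waves $e^{i\omega(|z|)t}Q[z]$, where $z\in\C$ is small, $Q[z]=z\psi+O(|z|^2)$ and $\omega(0)=\omega_0$ (Lemma \ref{Q}). If $H\geq0$ we set $Q=0$, $z=0$ and $\omega=0$.

\begin{theorem}\label{main}
Suppose that either $H\geq0$, or $H$ has exactly one negative eigenvalue and is regular at zero. If $\ep=\|u_0\|_\Sigma$ is small enough, then \eqref{nls} has a unique solution $u\in C([0,\infty);\Sigma)$, and
\[
u(t)=Q[z(t)]+\eta(t).
\]
There exist $z_+\in\C$ and $F\in L^2\cap L^\infty$, both of size $O(\ep)$, such that the following statements hold for $t\geq3$.
\begin{enumerate}
\item $\|\eta(t)\|_\infty\leq C\ep t^{-1}$ and $|z(t)-e^{i\omega(|z_+|)t}z_+|\leq C\ep^2(\log t)^{-3}$.
\item With $\gamma=\min(\kappa,1/4)$,
\[
\Big\|\eta(t)-\frac1t\exp\Big(\frac{i|x|^2}{4t}-i\mu\Big|F\Big(\frac x{2t}\Big)\Big|\log t\Big)F\Big(\frac x{2t}\Big)\Big\|_2\leq C\ep t^{-\gamma}.
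\]
In particular, if $\mu=0$, then $\|\eta(t)-e^{it\Delta}u_+\|_2\to0$ for some $u_+\in L^2$.
\item If $H$ is regular at zero, then $\|\eta(t)\|_{2,-5}\leq C\ep t^{-1}(\log t)^{-2}$.
\end{enumerate}
\end{theorem}

The next theorem shows that the rate in (3) is attained. It also shows that in bounded regions the long range phase is doubly logarithmic.

\begin{theorem}\label{local}
Suppose that $H\geq0$ is regular at zero. Let $\ph_0$ be the solution of $H\ph_0=0$ with $\ph_0=\log\ax+O(1)$. For the solution of Theorem \ref{main} there is a constant $c_+=(\pi i)^{-1}\int u_0\ph_0\,dx+O(\ep^2)$ such that for $t\geq3$
\[
\Big\|u(t)-\frac{c_+}{t(\log t)^2}\exp\Big(-\frac{i\mu|c_+|}2\log\log t\Big)\ph_0\Big\|_{2,-5}\leq\frac{C\ep}{t(\log t)^{9/4}} .
\]
\end{theorem}

No smallness, symmetry or repulsiveness of $V$ is assumed. When there is a bound state, our spectral hypothesis is that of \cite{Mi,KZ}, but we ask for more decay and regularity of $V$ and $u_0$. We do not treat several negative eigenvalues, or a negative eigenvalue together with a threshold singularity.

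We now outline the proof and fix the remaining notation. We write $a\les b$ for $a\leq Cb$, $\hat v(\xi)=(2\pi)^{-1}\int e^{-ix\xi}v\,dx$, $(v_1,v_2)=\int v_1\overline{v_2}\,dx$ and $\la v_1,v_2\ra={\rm Re}\,(v_1,v_2)$. We fix a radial $\chi\in C_0^\infty(\R^2)$, $0\leq\chi\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. For $t\geq3$ put
\[
\tau=\log t,\qquad M=e^{i|x|^2/4t},\qquad J=x+2it\nabla=M(2it\nabla)M^{-1}.
\]
Our solutions stay small in $L^\infty$, so we may modify $g$ and assume \eqref{g} for all $r>0$. Then $N\colon\C\to\C$ has a Lipschitz real derivative $DN$, and
\begin{equation}\label{DN}
|D^kN(v)|\les|v|^{2-k},\qquad v\neq0,\quad 0\leq k\leq4 .
\end{equation}
The same holds, uniformly in $t$, for $N_t(v)=t^2N(v/t)=g_t(|v|)v$, where $g_t(r)=tg(r/t)$.

As in \cite{HN}, we combine an ordinary differential equation for the Fourier transform of $\eta$ with a weighted $L^2$ estimate. When $V=0$, the error in that equation is controlled by $t^{-1/2}\|J^2\eta\|_2$, which must be integrable against $dt/t$. The analogue of $J^2$ for $H$ is $J^2+4t^2V$, whose fractional powers were introduced in \cite{CGV}. In two dimensions its commutator with the equation permits growth of almost $t^{1/2}$. Thus there is no power of $t$ to spare, and the outcome depends on logarithms.

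Section 2 collects linear and elliptic estimates. In section 3 we deal with the potential created by the standing wave, whose commutator with $J^2+4t^2V$ is too large by a factor $t$. We construct a localized real-linear operator $B$ such that $H+B$ commutes exactly with the linearized flow, and we work with
\[
K=J^2+4t^2(V+B).
\]

In section 4 we bound the norm defined by $K$ by $C\ep t^{1/2}\tau^{-3/2}$. If $H$ is regular at zero, the gain comes from the integral of $\eta$ against a logarithmically growing threshold solution. The nonlinearity only rotates this integral, up to an integrable error, and its boundedness forces the local decay (3). If $H$ has an $s$-wave resonance this gain is absent. However, the leading source terms then lie in the range of $H$ and can be removed by an explicit correction. The two theorems are deduced in section 5.

\section{Preparatory estimates}

We use without comment that $\|v\|_{2,k}$ is equivalent to $\|v\|_{0,k}+\|\Delta v\|_{0,k}$. We also use the Gagliardo--Nirenberg inequalities
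\begin{equation}\label{GN}
\|\nabla v\|_4^2\les\|v\|_\infty\|\Delta v\|_2,\qquad
\|\nabla v\|_{12}\les\|v\|_\infty^{1/6}\|\Delta v\|_2^{5/6}.
\end{equation}
The first gives $\|N(v)\|_\Sigma\les\|v\|_\infty\|v\|_\Sigma$. Since $e^{-itH}$ is a strongly continuous group on $\Sigma$, the usual contraction argument, on a ball of $L^\infty_t\Sigma$ with the metric of $L^\infty_tL^2$, gives a unique local solution $u\in C_t\Sigma$ of \eqref{nls}. It conserves $\|u\|_2$ and continues as long as $\|u\|_\infty$ remains bounded.

\subsection{The linear flow}
We quote two results, both valid under our assumption on $V$. If $H$ is regular at zero (\cite{Sch}), or if $\Ng_\infty$ is spanned by an $s$-wave resonance (\cite{EG1}), then
\begin{equation}\label{disp}
\|e^{-itH}P_cv\|_\infty\les|t|^{-1}\|v\|_1 .
\end{equation}
If $H$ is regular at zero, then by \cite[Theorem 1.1]{EG2}, which refines \cite{Mu},
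\begin{equation}\label{wdisp}
\|\ell^{-2}e^{-itH}P_cv\|_\infty\les\frac{\|\ell^2v\|_1}{|t|(\log|t|)^2},\quad|t|>2,\qquad\ell(x)=\log(2+|x|).
\end{equation}
Let $\|v\|_\Xg=\|\ell^{5/4}v\|_1+\|v\|_2$. Note that $H^{0,2}\subset\Xg$.

\begin{lemma}\label{smooth}
Let $\pa_tY+iHY=S_1+S_2$ on $[t_1,t_2]\subset[3,\infty)$, and take time norms on this interval.
\begin{enumerate}
\item If $H$ is regular at zero, then
\[
\|P_cY\|_{L^\infty L^2}+\|P_cY\|_{L^2H^{0,-2}}\les\|Y(t_1)\|_2+\|S_1\|_{L^1L^2}+\|S_2\|_{L^2\Xg}.
\]
\item If \eqref{disp} holds, in particular if $V=0$, then
\[
\|P_cY\|_{L^\infty L^2}\les\|Y(t_1)\|_2+\|S_1\|_{L^1L^2}+(\log t_2)^{1/2}\|S_2\|_{L^2(L^1\cap L^2)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|>2$ take a geometric mean of the kernel bounds given by \eqref{disp} and \eqref{wdisp}, and for $|t|\leq2$ use unitarity. This gives $|(e^{-itH}P_cv_1,v_2)|\leq k(t)\|v_1\|_\Xg\|v_2\|_\Xg$ with $k(t)=C\la t\ra^{-1}(\log(2+|t|))^{-5/4}\in L^1(\R)$. By Young's inequality,
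\[
\iint|(e^{-i(t-s)H}P_cS(s),S'(t))|\,ds\,dt\les\|S\|_{L^2\Xg}\|S'\|_{L^2\Xg}.
\]
This bounds the contribution of $S_2$ in $L^2H^{0,-2}$. Taking $S'=S$ gives $\|\int e^{isH}P_cS\,ds\|_2\les\|S\|_{L^2\Xg}$, which bounds it in $L^\infty L^2$. The dual estimate and Minkowski's inequality handle $Y(t_1)$ and $S_1$. For (2) use $L^1\cap L^2$ and $k(t)=C\la t\ra^{-1}$, $|t|\leq t_2$.
\end{proof}

\subsection{Zero energy}
Let $\Gamma v=-(2\pi)^{-1}\log|\cdot|*v$. This operator is bounded from $H^{0,10}$ to $H^{2,-3}$. For $v\in H^{0,10}$, the function $\Gamma v$ is bounded if and only if $\int v\,dx=0$.

\begin{lemma}\label{fred}
If $H$ is regular at zero, then $\Tg(v,c)=(v+\Gamma Vv-c,\int Vv\,dx)$ is an invertible operator on $H^{2,-3}\times\C$.
\end{lemma}

\begin{proof}
Multiplication by $V$ is compact from $H^{2,-3}$ to $H^{0,10}$, so $\Tg-1$ is compact. If $\Tg(v,c)=0$, then $v$ is bounded and $Hv=0$. Hence $v=0$ and $c=0$.
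\end{proof}

\begin{lemma}\label{swave}
If $H\geq0$ is singular at zero, then $\Ng_\infty$ is spanned by a function $\ph>0$ with $\int V\ph\,dx=0$ and $|\nabla^j(\ph-1)|\les\ax^{-1-j}$, $j=0,1,2$. In particular $P_c=1$ and \eqref{disp} holds.
\end{lemma}

\begin{proof}
Let $0\neq\ph\in\Ng_\infty$ be real. The harmonic function $\ph+\Gamma V\ph$ grows at most logarithmically, so it is a constant $c$. Hence $\int V\ph\,dx=0$ and $|\nabla^j(\ph-c)|\les\ax^{-1-j}$.

Let $\mathfrak q\geq0$ be the quadratic form of $H$. Choose cut-off functions $\chi_n\geq0$, equal to $1$ for $|x|\leq n$, with $\|\nabla\chi_n\|_2\to0$. Then $\mathfrak q(\chi_n|\ph|)=\mathfrak q(\chi_n\ph)=\|\ph\nabla\chi_n\|_2^2\to0$. The Schwarz inequality for $\mathfrak q$ gives $H|\ph|=0$, and Harnack's inequality gives $|\ph|>0$. Thus no nonzero real element of $\Ng_\infty$ has a zero, and $\dim\Ng_\infty=1$.

Take $\ph>0$ and let $m(r)>0$ be its mean on $|x|=r$. Then $|(rm')'|\les r^{-3}m$ and $rm'\to0$. If $c=0$, two integrations from infinity give $m(r)\les r^{-2}\sup_{s\geq r}m(s)$, so $m=0$ for large $r$. This is impossible, and we may normalize $c=1$.
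\end{proof}

\subsection{Splitting at the scale $\sqrt t$}

\begin{lemma}\label{split}
Let $t\geq3$, $v\in H^2$ and $-\Delta v+\varrho=h$ with $\varrho\in L^1\cap L^2$, $h\in L^2$. Define $v_s=-(-\Delta+t^{-1})^{-1}\varrho$ and $v_r=v-v_s$. Then
\begin{gather}
\frac{\|v_s\|_1}t+\frac{\|v_s\|_2}{t^{1/2}}+\frac{\|v_s\|_\infty}\tau+\frac{\|\nabla v_s\|_2}{\tau^{1/2}}+\|\nabla v_s\|_4\les\|\varrho\|_{L^1\cap L^2},\label{s1}\\
\|v_r\|_\infty\les\|v\|_\infty+t^{1/2}\|h\|_2,\qquad-\Delta v_r=h+t^{-1}v_s.\label{s2}
\end{gather}
If $\varrho\in H^{0,10}$, then, with $\beta_t=\tau/4\pi+{\rm const}$,
\begin{gather}
\|v_s(\sqrt t\,y)\|_{H^2(|y|>1)}+\|\ell^{-1}(v_s-v_s(0))\|_\infty\les\|\varrho\|_{0,10},\label{s3}\\
t^{-1}\|v_s\|_1+t^{-1/2}\|v_s\|_2\les|{\textstyle\int}\varrho\,dx|+t^{-1/4}\|\varrho\|_{0,10},\label{s4}\\
\|v_s+\Gamma\varrho+\beta_t{\textstyle\int}\varrho\,dx\|_{2,-3}\les t^{-1/2}\|\varrho\|_{0,10}.\label{s5}
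\end{gather}
\end{lemma}

\begin{proof}
We have $v_s=-\Gg(\cdot/\sqrt t)*\varrho$, where $\Gg$ is the kernel of $(1-\Delta)^{-1}$. It is radial, smooth away from $0$, and decays exponentially with its derivatives. For all $y\neq0$,
\[
|\nabla\Gg(y)|\les|y|^{-1},\qquad\Gg(y)=-(2\pi)^{-1}\log|y|+{\rm const}+O(|y|).
\]
The first three terms of \eqref{s1} are bounded by Young's inequality, the fourth by Plancherel's theorem, and the fifth by the Hardy--Littlewood--Sobolev inequality. The identity $(-\Delta+t^{-1})v_r=h+t^{-1}v$ gives \eqref{s2}.

For the first term of \eqref{s3}, note that $v_s(\sqrt t\,\cdot)=-\Gg*(t\varrho(\sqrt t\,\cdot))$. The part of $t\varrho(\sqrt t\,y)$ in $|y|\leq1/2$ has $L^1$ norm at most $\|\varrho\|_1$ and meets only the smooth part of $\Gg$. The remainder has $L^2$ norm $O(\|\varrho\|_{0,1})$. For the second term use
$|\Gg((x-x')/\sqrt t)-\Gg(x'/\sqrt t)|\les|\log(|x-x'|/|x'|)|$.
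The bound $\|\Gg(\cdot-y)-\Gg\|_{L^1\cap L^2}\les|y|^{1/2}$ gives \eqref{s4}. Finally, the function in \eqref{s5} is $O(t^{-1/2}\ax\|\varrho\|_{0,10})$ by the expansion of $\Gg$, and its Laplacian is $t^{-1}v_s$.
\end{proof}

\begin{lemma}\label{stat}
Let $v=v_r+v_s$ with $v_r\in H^2$, $\|v\|_\infty+\|v_r\|_\infty\les\delta$ and $t^{1/2}\|\Delta v_r\|_2+t^{-1}\|v_s\|_1\les d\leq\delta$. Then
\[
\|e^{it\Delta}v-v_r\|_\infty\les d,\qquad\|e^{it\Delta}N_t(v)-N_t(e^{it\Delta}v)\|_\infty\les\delta d .
\]
\end{lemma}

\begin{proof}
The Schwarz inequality in Fourier space gives $\|(e^{it\Delta}-1)v_r\|_\infty\les t^{1/2}\|\Delta v_r\|_2$, and $\|e^{it\Delta}v_s\|_\infty\les t^{-1}\|v_s\|_1$. This proves the first bound. By \eqref{DN} and \eqref{GN},
\[
t^{1/2}\|\Delta N_t(v_r)\|_2+t^{-1}\|N_t(v)-N_t(v_r)\|_1\les\delta d .
\]
Hence both $e^{it\Delta}N_t(v)$ and $N_t(e^{it\Delta}v)$ equal $N_t(v_r)+O(\delta d)$.
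\end{proof}

\subsection{The nonlinear remainder}
For $q,v\in\C$ let
\[
G(q,v)=N(q+v)-N(q)-DN(q)v .
\]
Then $G(e^{i\theta}q,e^{i\theta}v)=e^{i\theta}G(q,v)$. Since $DN$ is Lipschitz,
\begin{equation}\label{G0}
|G(q,v)|\les|v|^2,\qquad|G(q,v)-N(v)|\les|v|\min(|v|,|q|).
\end{equation}

\begin{lemma}\label{G}
Let $q,v\in H^2_{\rm loc}$. Suppose that $q\equiv0$, or that $q$ has no zeros and $|\nabla q|\leq\nu|q|$, $|\Delta q|\leq\nu^2|q|$ for a function $\nu$. Then almost everywhere
\[
|\Delta G(q,v)|\les|v||\Delta v|+|\nabla v|^2+\nu^2|v|\min(|v|,|q|).
\]
\end{lemma}

\begin{proof}
The case $q\equiv0$ is the chain rule. Otherwise $\pa_jG=A_1\pa_jv+A_2\pa_jq$ with $A_1=DN(q+v)-DN(q)$ and $A_2=A_1-D^2N(q)v$. With $r=\min(|v|,|q|)$ we have
\begin{align*}
|A_1|&\les|v|,&|\nabla A_1|&\les|\nabla v|+\nu r,\\
|q||A_2|&\les r|v|,&|q||\nabla A_2|&\les r(|\nabla v|+\nu|v|).
\end{align*}
Where $|v|<|q|/2$, this follows from Taylor's formula and \eqref{DN}. Elsewhere we estimate each term of $A_1$ and $A_2$ separately, using that $DN$ is Lipschitz and $|D^3N(q)|\les|q|^{-1}$. Inserting these bounds in
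$\Delta G=A_1\Delta v+A_2\Delta q+\sum_j(\pa_jA_1\,\pa_jv+\pa_jA_2\,\pa_jq)$
proves the lemma.
\end{proof}

\section{Standing waves and the linearized operator}

In this section $H$ has exactly one negative eigenvalue and is regular at zero. We fix a small $c_0>0$ and let $\Eg=\{v\colon e^{c_0\ax}v\in H^2\}$.

\subsection{Standing waves and modulation}
The constructions of this subsection are standard (\cite{SW,GNT}). We include them because $N$ is only $C^{1,1}$.

\begin{lemma}\label{Q}
For small $z\in\C$ there are $Q[z]\in\Eg$ and $\omega(|z|)\in\R$ with
\[
(H+\omega(|z|))Q[z]+N(Q[z])=0,\qquad Q[e^{i\theta}z]=e^{i\theta}Q[z].
\]
The map $z\mapsto Q[z]\in\Eg$ is $C^{1,1}$ and $DQ[0]z=z\psi$. The function $\omega$ is Lipschitz, is $C^1$ away from $0$, and $\omega(0)=\omega_0$. If $z\neq0$, then $Q[z]$ has no zeros and $|\nabla Q[z]|+|\Delta Q[z]|\les|Q[z]|$. The matrix entries of $DN(Q[z])$ are $\Eg$-valued Lipschitz functions of $z$.
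\end{lemma}

\begin{proof}
For $r>0$ we seek $Q[r]=r(\psi+q)$ with real $q\in\Eg$, $q\perp\psi$. With $n_r(v)=N(rv)/r$, the equation becomes
\[
q=-(H+\omega)^{-1}P_c\,n_r(\psi+q),\qquad\omega=\omega_0-\la n_r(\psi+q),\psi\ra .
\]
Near $\omega_0$ the operator $(H+\omega)^{-1}P_c\colon e^{-c_0\ax}L^2\to\Eg$ is analytic in $\omega$. On bounded subsets of $\Eg$, the map $(\log r,v)\mapsto n_r(v)\in e^{-c_0\ax}L^2$ has local $C^{1,1}$ norm $O(r)$. The contraction principle gives a solution $(q,\omega-\omega_0)$ whose local $C^{1,1}$ norm in the variable $\log r$ is $O(r)$. Thus $Q[z]=z(\psi+q(|z|))$ and $\omega$ have the stated regularity.

The function $Q[r]$ is an eigenfunction of $H+g(|Q[r]|)$ with eigenvalue close to $-\omega_0$. The added potential is small in $L^\infty$, so this is the lowest eigenvalue and $Q[r]>0$. The equation gives $|\Delta Q|\les|Q|$. The interior gradient estimate and Harnack's inequality then give $|\nabla Q|\les|Q|$. By \eqref{DN}, the function $D^2N(Q[z])$, its gradient and its Laplacian are bounded uniformly in $z\neq0$. Hence $D^2N(Q[z])DQ[z]$ is bounded in $\Eg$, which proves the last statement.
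\end{proof}

Let $W=DN(Q[z])$ and $L=L[z]=H+\omega+W$, where $\omega=\omega(|z|)$. These operators are real-linear and symmetric for $\la\cdot,\cdot\ra$, and $Wv=W_1v+W_2\bar v$ with $W_1$ real. We write $e^{-itL}$ for the group generated by $-iL$; it acts on $L^2$, $H^2$ and $\Sigma$. Let $D_1,D_2$ be the derivatives in ${\rm Re}\,z$, ${\rm Im}\,z$, and put $e_j=e_j[z]=iD_jQ[z]$. Differentiating the equation for $Q$ shows that $LD_jQ\in\R Q$ and $L(iQ)=0$. The adjoint of $iL$ is $-Li$, so
\begin{equation}\label{ker}
((iL)^*)^2e_j=0,\qquad j=1,2.
\end{equation}

Let $u$ solve \eqref{nls}. Since $\|u(t)\|_2\leq\ep$, the equations
\begin{equation}\label{orth}
\la u(t)-Q[z],e_j[z]\ra=0,\qquad j=1,2,
\end{equation}
say that $z-(u(t),\psi)$ equals a function of $z$ which has size $O(\ep^2)$ and Lipschitz constant $O(\ep)$ on $|z|\leq2\ep$. They determine a locally Lipschitz $z(t)$ with $|z(t)|\leq2\ep$. Put
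\[
\eta=u-Q[z],\quad\theta(t)=\int_0^t\omega(|z(s)|)\,ds,\quad\zeta=e^{-i\theta}z,\quad\te=e^{-i\theta}\eta .
\]
Then $\la\te,e_j[\zeta]\ra=0$ and
\begin{equation}\label{mod}
i\pa_t\te=L[\zeta]\te+G(Q[\zeta],\te)-iDQ[\zeta]\dot\zeta,\qquad|\dot\zeta|\les\|\eta\|_{0,-5}^2 .
\end{equation}
To obtain the last bound, differentiate $\la i\te,D_jQ[\zeta]\ra=0$. The term $\la L\te,D_jQ\ra$ is a multiple of $\la\te,Q\ra$. This vanishes, because $iQ=DQ[\zeta](i\zeta)$ puts $Q$ in the real span of $e_1,e_2$. What remains is $\la iDQ\,\dot\zeta,D_jQ\ra+O(\ep|\dot\zeta|)=\la G,D_jQ\ra$, and \eqref{G0} applies.

\subsection{An operator commuting with the linearized flow}
The next lemma uses the difference of the spectral projections onto the two halves of the continuous spectrum of the linearization. That this difference is a localized perturbation of $\sigma_3={\rm diag}(1,-1)$ was exploited for another purpose by Buslaev and Perelman \cite{BP}.

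\begin{lemma}\label{B}
For small $z$ there is a real-linear operator $B=B[z]\colon H^{2,-10}\to H^{0,10}$, of norm $O(|z|)$ and norm continuous in $z$, such that $\Lambda=H+B$ satisfies
\[
\Lambda e^{-itL}v=e^{-itL}\Lambda v,\qquad\la\Lambda v,e_j\ra=-\omega\la v,e_j\ra,\qquad v\in H^2 .
\]
\end{lemma}

\begin{proof}
Identify $v$ with the vector $(v,\bar v)$. Real-linear operators then correspond to the complex-linear matrix operators which commute with $\Cg(v_1,v_2)=(\bar v_2,\bar v_1)$. The operator $iL$ corresponds to $i\Hg$, where
\[
\Hg=\Hg_0+\Wg,\quad\Hg_0=\sigma_3(H+\omega),\quad\Wg=\sigma_3\begin{pmatrix}W_1&W_2\\ \overline{W_2}&W_1\end{pmatrix},
\]
and $\Cg\Hg\Cg=-\Hg$.

The lines ${\rm Re}\,\lambda=\pm\omega_0/2$ have distance at least $\omega_0/4$ from the spectrum of the selfadjoint operator $\Hg_0$. On these lines $R_0(\lambda)=(\Hg_0-\lambda)^{-1}$ has norm $O(\la\lambda\ra^{-1})$ in $H^{0,k}$ and $H^{2,k}$ for integers $|k|\leq10$. Indeed, for $H^{0,k}$ with $k\geq0$ this follows by induction from
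\[
\ax^kR_0=R_0\ax^k+R_0[\Hg_0,\ax^k]R_0,
\]
since $R_0\nabla$ is uniformly bounded in $L^2$. Duality gives $k<0$, and commuting with $H$ gives $H^{2,k}$. By Lemma \ref{Q}, $\Wg\colon H^{2,-10}\to H^{2,10}$ has norm $O(|z|)$. The Neumann series now shows that $R(\lambda)=(\Hg-\lambda)^{-1}$ exists on the two lines and
\begin{equation}\label{RR}
\|R(\lambda)-R_0(\lambda)\|_{H^{2,-10}\to H^{2,10}}\les|z|\la\lambda\ra^{-2}.
\end{equation}
The same bound holds in $L^2$. Define
\[
\Sg=\lim_{n\to\infty}\frac1{2\pi}\sum_\pm\int_{-n}^nR(\pm\omega_0/2+is)\,ds .
\]
With $R_0$ in place of $R$, the strong limit exists by the spectral theorem and equals
\[
\Sg_0=\tfrac12\big({\rm sgn}(\Hg_0-\omega_0/2)+{\rm sgn}(\Hg_0+\omega_0/2)\big)=\sigma_3P_c .
\]
By \eqref{RR}, $\Sg$ exists strongly in $L^2$ and $H^2$, and $\Sg-\Sg_0\colon H^{2,-10}\to H^{2,10}$ has norm $O(|z|)$. The operator $\Sg$ commutes with $R(\lambda)$, hence with $\Hg$ and $e^{-it\Hg}$. Since $\Cg R(\lambda)\Cg=-R(-\bar\lambda)$, we have $\Cg\Sg\Cg=-\Sg$.

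Thus $\Lambda=\Hg\Sg-\omega$ commutes with $\Cg$ and defines a real-linear operator which commutes with $e^{-itL}$. Moreover
\[
B=\Lambda-H=\Wg\Sg+\Hg_0(\Sg-\Sg_0)+(\omega_0-\omega)(1-P_c)
\]
has the stated bound and is continuous in $z$. Finally, \eqref{ker} gives $R(\lambda)^*e_j=-\bar\lambda^{-1}e_j-\bar\lambda^{-2}\Hg^*e_j$. The integrals of $\bar\lambda^{-1}$ over the two lines cancel, and those of $\bar\lambda^{-2}$ vanish. Hence $\Sg^*e_j=0$, which gives the last identity.
\end{proof}

\subsection{The threshold moment}

\begin{lemma}\label{moment}
For small $z$ there are functions $\Phi_1,\Phi_2$ such that
\[
\mg(v)=\int(\Phi_1v+\Phi_2\bar v)\,dx
\]
satisfies $\mg(e^{-itL}v)=e^{-i\omega t}\mg(v)$ for $v\in\Sigma$. There is a smooth $\Phi$ such that, uniformly in $z$,
\begin{gather*}
\|\Phi_1-\Phi\|_{0,5}+\|\Phi_2\|_{0,5}\les1,\\
\Phi=\log\ax+O(1),\qquad|\nabla^j\Phi|\les\ax^{-j},\quad j=1,2 .
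\end{gather*}
\end{lemma}

\begin{proof}
Collect the coefficients of $v$ and $\bar v$ in $\mg(iLv)=i\omega\mg(v)$. This identity holds for test functions provided that
\[
(H+W_1)\Phi_1=\overline{W_2}\Phi_2,\qquad(H+2\omega+W_1)\Phi_2=W_2\Phi_1 .
\]
The operator $H+2\omega+W_1\geq\omega_0/2$ has a bounded inverse in $H^{0,10}$, as in the previous proof. Eliminating $\Phi_2$ gives $(-\Delta+V')\Phi_1=0$ with
\[
V'=V+W_1-\overline{W_2}(H+2\omega+W_1)^{-1}W_2 .
\]
Since $V'-V\colon H^{2,-3}\to H^{0,10}$ has norm $O(|z|)$, Lemma \ref{fred} remains true for $V'$. Let $(\Phi_1,c)$ be the preimage of $(0,2\pi)$. Then $\Phi_1=c+(2\pi)^{-1}\log|\cdot|*V'\Phi_1$ and $\int V'\Phi_1\,dx=2\pi$. Define $\Phi$ by replacing $\log|x|$ here by a smooth function which agrees with it for $|x|\geq1$. The bounds follow because $V'\Phi_1$ is bounded in $H^{0,10}$. The statement about $e^{-itL}v$ follows by testing its equation against $\chi(x/n)\Phi_j$ and letting $n\to\infty$.
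\end{proof}

When $H\geq0$ we put $\theta=0$, $\zeta=0$, $W=B=0$ and $\te=\eta=u$. If $H\geq0$ is regular at zero, Lemma \ref{moment} holds with $V'=V$, $\Phi_1=\ph_0$ and $\Phi_2=0$.

\section{The a priori estimate}

\subsection{Preliminaries}
Let $t_0\geq3$ be large. In this section implicit constants and constants $C$ are independent of $t_0$, $T$ and $\ep$, while constants $C_0$ may depend on $t_0$. We take $\ep$ so small that $u$ exists on $[0,t_0]$ with $\|u(t)\|_\Sigma\leq C_0\ep$.

Let $T\geq t_0$ lie in the interval of existence. We freeze the standing wave at $\zeta_*=\zeta(T)$: we put $\omega_*=\omega(|\zeta_*|)$, and $W,L,B,\Lambda,e_j,\mg$ are those of $\zeta_*$. For $t_0\leq t\leq T$ define
\[
w=tM^{-1}\eta,\qquad K=J^2+4t^2(V+B),\qquad Y=K\te,
\]
and
\[
\delta=\delta(T)=\sup_{t_0\leq t\leq T}\Big(\|w\|_\infty+t^{-1/2}\tau^{3/2}\|Y\|_2+\tau^2\|w\|_{2,-3}\Big).
\]
\emph{The last term is omitted if $H$ is singular at zero.} By Lemma \ref{B}, $\delta(T)$ is continuous in $T$, and $\delta(t_0)\leq C_0\ep$.

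\begin{definition}
A quantity is \emph{admissible} if on $[t_0,T]$ it is bounded by $C_0\ep+C\delta^2+C(\log t_0)^{-1/4}\delta$.
\end{definition}

\begin{proposition}\label{apriori}
If $t_0$ is large, $\ep$ is small and $\delta\leq1$, then $\delta$ is admissible.
\end{proposition}

We first record three identities. Since $J^2=-4t^2M\Delta M^{-1}$,
\begin{equation}\label{ell}
-\Delta w+\varrho=h,\qquad\varrho=Vw+te^{i\theta}M^{-1}B\te,\qquad h=\frac{e^{i\theta}}{4t}M^{-1}Y,
\end{equation}
and $t^{1/2}\|h\|_2\leq\delta\tau^{-3/2}$. Let $w=w_r+w_s$ be the splitting of Lemma \ref{split}.

Next, with $\Dg=x\cdot\nabla+1$ we have $K=|x|^2+4it\Dg+4t^2\Lambda$. Put $\Pg=\pa_t+iL$. A direct calculation gives
\[
[\Pg,|x|^2+4it\Dg]=8t\Delta+4t[i(V+W),i\Dg].
\]
By \eqref{mod}, $\Pg\te$ is locally bounded in $\Sigma$. Duhamel's formula and Lemma \ref{B} therefore give $\Pg\Lambda\te=\Lambda\Pg\te$, so that $[\Pg,4t^2\Lambda]\te=8t\Lambda\te$. Hence, in the sense of distributions,
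\begin{equation}\label{comm}
\Pg Y=K\Pg\te+t\Ag\te,\qquad\Ag=8(V+B)+4[i(V+W),i\Dg].
\end{equation}
The operator $\Ag$ is bounded from $H^{2,-5}$ to $H^{0,2}$. If $H\geq0$, then $\Ag=4\tilde V$ with $\tilde V=2V+x\cdot\nabla V$.

Finally, $i\pa_t\eta=-\Delta\eta+N(\eta)+E$ with
\[
E=V\eta+N(Q[z]+\eta)-N(Q[z])-N(\eta)-ie^{i\theta}DQ[\zeta]\dot\zeta .
\]
Completing the square in the Fourier integral, we have
\[
f(t,\xi):=(2i)^{-1}e^{it|\xi|^2}\hat\eta(t,\xi)=(e^{it\Delta}w)(2t\xi).
\]
Since $N(\eta)=t^{-2}MN_t(w)$, it follows that
\begin{equation}\label{prof}
i\pa_tf=t^{-1}(e^{it\Delta}N_t(w))(2t\xi)+(2i)^{-1}e^{it|\xi|^2}\hat E .
\end{equation}

\subsection{The regular case}
Assume that $H$ is regular at zero. The definition of $\delta$ and \eqref{mod} give
\begin{equation}\label{loc}
t\|\eta\|_{2,-5}+\|\varrho\|_{0,10}\les\delta\tau^{-2},\qquad t^2|\dot\zeta|+t|\zeta-\zeta_*|\les\delta^2\tau^{-4}.
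\end{equation}
We write \eqref{mod} as
\begin{equation}\label{eta}
\Pg\te=-i(\alpha\te+G+R),
\end{equation}
where $\alpha=\dot\theta-\omega_*$ is real, $G=G(Q[\zeta],\te)$ and $R=(DN(Q[\zeta])-W)\te-iDQ[\zeta]\dot\zeta$. By Lemma \ref{Q} and \eqref{loc},
\begin{equation}\label{R}
t|\alpha|+t^2\|R\|_{2,10}\les\delta^2\tau^{-4}.
\end{equation}

Put $a(t)=w_r(t,0)$ and $y=x/\sqrt t$. Lemma \ref{split} gives $\|w_r\|_\infty\les\delta$. Together with \eqref{GN} and Morrey's inequality it also gives the following bounds, in which derivatives and norms are taken \emph{in the variable $y$}:
\begin{equation}\label{y}
\begin{gathered}
\|\nabla^2w_r\|_2\les\delta\tau^{-3/2},\qquad\|\nabla w_r\|_{12}\les\delta\tau^{-5/4},\\
|w_r-a|\les\delta\tau^{-5/4}|y|^{5/6},\\
\|w_s\|_{L^1\cap L^2}+\|w_s\|_{H^2(|y|>1)}\les\delta\tau^{-2},\qquad|a|+\|w_s\|_\infty\les\delta\tau^{-1}.
\end{gathered}
\end{equation}
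For the bound on $a$ we used $a=w(0)-w_s(0)$.

\begin{lemma}\label{Y}
The quantity $t^{-1/2}\tau^{3/2}\|Y\|_2$ is admissible.
\end{lemma}

\begin{proof}
Since $K(i\te)=iY+4t^2[B,i]\te$, equations \eqref{comm} and \eqref{eta} give
\begin{gather*}
\pa_tY+i(H+\dot\theta)Y=-iWY-iJ^2G+S_0,\\
S_0=t\Ag\te-4t^2\alpha[B,i]\te-K(iR)-4t^2(V+B)(iG).
\end{gather*}
Lemma \ref{G} with constant $\nu$ and Sobolev's inequality give $\|G\|_{2,-10}\les\|\eta\|_{2,-5}^2$. Hence $\|S_0\|_\Xg\les\delta\tau^{-2}$ by \eqref{loc} and \eqref{R}.

Next apply Lemma \ref{G} to $q=M^{-1}Q[\zeta]$ and $v=M^{-1}\te$, with $\nu=C(1+|x|/t)$. In view of \eqref{ell},
\[
|J^2G|\les|w||h|+|\nabla w_r|^2+|\nabla w_s|^2+|w||\varrho|+\nu^2|w|\min(|w|,t|Q[\zeta]|).
\]
By \eqref{GN}, \eqref{y} and the embedding $H^2\subset W^{1,4}$ on $|y|>1$,
\[
\big\||w||h|+|\nabla w_r|^2+{\bf1}_{|x|>\sqrt t}|\nabla w_s|^2\big\|_2\les\delta^2t^{-1/2}\tau^{-3/2}.
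\]
By \eqref{s1} and \eqref{loc},
\[
\big\|{\bf1}_{|x|\leq\sqrt t}|\nabla w_s|^2+|w||\varrho|\big\|_\Xg\les\tau^{9/4}(\delta\tau^{-2})^2+\delta^2\tau^{-2}\les\delta^2\tau^{-7/4}.
\]
For the last term choose $C_1$ so large that $t\nu^2|Q[\zeta]|\les t^{-1}e^{-c_0|x|/2}$ for $|x|>C_1\tau$. This region contributes $O(\delta/t)$ in $\Xg$. For $|x|\leq C_1\tau$, the bounds \eqref{s3} and \eqref{y} give
\[
|w(x)|\leq|w(0)|+|w_s(x)-w_s(0)|+|w_r(x)-a|\les\delta\tau^{-2}\log\tau .
\]
This disc has area $O(\tau^2)$, so it contributes $O(\delta^2\tau^{-2}(\log\tau)^4)$ in $\Xg$. Thus $-iJ^2G+S_0=S_1+S_2$, where on $[t_0,t]$
\[
\|S_1\|_{L^1L^2}\les\delta^2t^{1/2}\tau^{-3/2},\qquad\|S_2\|_{L^2\Xg}\les\delta t^{1/2}\tau^{-7/4}.
\]

It remains to control the discrete component of $Y$. By Lemma \ref{B}, the orthogonality $\la\te,e_j[\zeta]\ra=0$ and \eqref{loc},
\[
\la Y,e_j\ra=\la(|x|^2+4it\Dg)\te,e_j\ra-4t^2\omega_*\la\te,e_j-e_j[\zeta]\ra=O(\delta\tau^{-2}).
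\]
Since $e_1=i\psi+O(\ep)$ and $e_2=-\psi+O(\ep)$ in $\Eg$, we obtain
\[
|(Y,\psi)|\les\delta\tau^{-2}+\ep\|P_cY\|_{0,-2}.
\]
Apply Lemma \ref{smooth} (1) to $e^{i\theta}Y$ on $[t_0,t]$. As $\|WY\|_\Xg\les\ep\|Y\|_{0,-2}$, the terms containing $P_cY$ are absorbed on the left for small $\ep$. We conclude that
\[
\|Y(t)\|_2\leq C_0\ep+Ct^{1/2}\tau^{-3/2}(\delta^2+\delta\tau^{-1/4}).\qedhere
\]
\end{proof}

\begin{lemma}\label{m}
The function $m(t)=e^{i\theta}\mg(\te)$ satisfies
\begin{align}
m&=2\pi i\tau a+O(\delta\tau^{-1/4}),\label{ma}\\
i\dot m&=t^{-1}g_t(|a|)m+O\big((\delta^2+\ep^2)t^{-1}\tau^{-5/4}\big).\label{mode}
\end{align}
Consequently $|m|$ and $\tau|a|$ are admissible.
\end{lemma}

\begin{proof}
For $v\in\Sigma+\C$ consider the oscillatory integral
\[
I(v)=t^{-1}\int M\Phi v\,dx=\int e^{i|y|^2/4}\Phi(\sqrt t\,y)\,v\,dy .
\]
Split it by means of $\chi(y)$. In the outer part integrate by parts twice with the operator $-2i|y|^{-2}y\cdot\nabla$, which leaves $e^{i|y|^2/4}$ fixed. Lemma \ref{moment} gives $|I(v)|\les\tau[v]$, where
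\[
[v]=\int_{|y|<2}|v|\,dy+\sum_{j=0}^2\int_{|y|>1}\ell(y)|y|^{j-4}|\nabla_y^jv|\,dy .
\]
The same argument applies to the amplitude $\Phi(\sqrt t\,y)-\tau/2=O(1+|\log|y||)$. Since $\int e^{i|y|^2/4}dy=4\pi i$, it shows that $I(1)=2\pi i\tau+O(1)$.

By \eqref{y} and H\"older's inequality, $[w-a]\les\delta\tau^{-5/4}$. This remains true if the integrands are multiplied by $\la y\ra^{5/6}$, because on $|y|>1$
\[
\ell|y|^{-7/3}\in L^1,\qquad\ell|y|^{-13/6}\in L^{12/11},\qquad\ell|y|^{-7/6}\in L^2 .
\]
Moreover, \eqref{y} gives $|w|+|a|\les\delta\tau^{-1}\la y\ra^{5/6}$ and
\[
\int_{|y|>1}\ell(y)|y|^{-2}|\nabla_yw|^2dy\les\delta^2\tau^{-5/2}.
\]
The chain rule and \eqref{DN} now yield $[N_t(w)-N_t(a)]\les\delta^2\tau^{-9/4}$. Since $|g_t(|a|)|\les\delta\tau^{-1}$, we obtain
\begin{equation}\label{I}
\begin{aligned}
I(w)&=aI(1)+O(\delta\tau^{-1/4}),\\
I(N_t(w))&=N_t(a)I(1)+O(\delta^2\tau^{-5/4})=g_t(|a|)I(w)+O(\delta^2\tau^{-5/4}).
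\end{aligned}
\end{equation}
By Lemma \ref{moment} and \eqref{loc}, $m=I(w)+O(\delta/t)$. This proves \eqref{ma}.

Duhamel's formula for \eqref{eta} and Lemma \ref{moment} give
\[
\frac d{dt}\mg(\te)=-i\omega_*\mg(\te)-\mg(i(\alpha\te+G+R)).
\]
Here $\mg(iv)=i\mg(v)+O(\|v\|_{0,-5})$ and $\dot\theta=\omega_*+\alpha$. Using \eqref{R}, and the bounds $|G|\les|\eta|^2$ and $|G-N(\te)|\les|\eta|^{3/2}|Q[\zeta]|^{1/2}$ from \eqref{G0}, we find
\[
i\dot m=\int\Phi N(\eta)\,dx+O(\delta^2t^{-2}+\delta^{3/2}\ep^{1/2}t^{-3/2}).
\]
The integral equals $t^{-1}I(N_t(w))$, so \eqref{mode} follows from \eqref{I}. Because $g_t$ is real and $t^{-1}\tau^{-5/4}$ is integrable, $|m|\leq C_0\ep+C\delta^2$.
\end{proof}

\begin{lemma}\label{w}
The quantity $\tau^2\|w\|_{2,-3}$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{y}, $\|w_r-a\|_{2,-3}\les\delta t^{-1/4}$. Put $c=a-\beta_t\int\varrho\,dx$. Then \eqref{s5} gives $\|w+\Gamma\varrho-c\|_{2,-3}\les\delta t^{-1/4}$. Since $\|\varrho-Vw\|_{0,10}\les|\zeta_*|\|w\|_{2,-3}$, this means
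\begin{equation}\label{Tw}
\Tg(w,c)=(0,{\textstyle\int}\varrho\,dx)+O(\delta t^{-1/4}+|\zeta_*|\|w\|_{2,-3}).
\end{equation}
Lemma \ref{fred} gives $\|w\|_{2,-3}+|c|\les|\int\varrho\,dx|+\delta t^{-1/4}$. On the other hand $\beta_t|\int\varrho\,dx|\leq|a|+|c|$, and $\beta_t\sim\tau/4\pi$ is large. Therefore $\|w\|_{2,-3}+|c|\les\tau^{-1}|a|+\delta t^{-1/4}$, and Lemma \ref{m} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} in the regular case]
Only $\|w\|_\infty$ remains. By \eqref{loc}, $\|E\|_{L^1\cap L^2}\les\delta t^{-1}\tau^{-2}$. By \eqref{y}, Lemma \ref{stat} applies to $w$ with $d=\delta\tau^{-3/2}$. Thus \eqref{prof} becomes
\[
i\pa_tf=t^{-1}g_t(|f|)f+O(\delta t^{-1}\tau^{-3/2}),
\]
uniformly in $\xi$. Hence $\|f\|_\infty\leq C_0\ep+C\delta(\log t_0)^{-1/2}$. Lemma \ref{stat} and \eqref{y} also give $\|w\|_\infty\leq\|f\|_\infty+C\delta\tau^{-1}$.
\end{proof}

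\subsection{The case of an $s$-wave resonance}
Assume now that $H\geq0$ is singular at zero. Let $\ph$ be as in Lemma \ref{swave}; it is bounded above and below by positive constants. Equation \eqref{ell} reads $Hw=h$, so $v=w/\ph$ satisfies
\begin{equation}\label{div}
-\nabla\cdot(\ph^2\nabla v)=\ph h .
\end{equation}
Define
\[
b(t)=t\int u\,\ph\,\chi(x/t^{1/3})\,dx\Big/\int\ph^2\chi(x/t^{1/3})\,dx .
\]

\begin{lemma}\label{v}
There is $\sigma\in(0,1/2]$, depending only on $V$, such that
\begin{gather*}
\|\ax^{-2}\nabla v\|_{L^1\cap L^2}\les\delta t^{-\sigma/2},\qquad|v-b|\les\delta t^{-\sigma/6}\ax^{1/2},\\
|b|\les\delta,\qquad|\dot b|\les\delta t^{-2/3}.
\end{gather*}
\end{lemma}

\begin{proof}
In the variable $y=x/\sqrt t$, equation \eqref{div} is uniformly elliptic and its right side is $O(\delta)$ in $L^2$. The De Giorgi--Nash estimate (\cite[Theorem 8.22]{GT}) and $\|v\|_\infty\les\delta$ give $|v(x)-v(0)|\les\delta(|x|/\sqrt t)^\sigma$ for all $x$. Testing \eqref{div} against $\chi(x/r)^2(v-v(0))$, we obtain for $r\geq1$
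\[
\|\nabla v\|_{L^2(|x|<r)}^2\les\delta^2\big((r/\sqrt t)^{2\sigma}+(r/\sqrt t)^{1+\sigma}\big)\les\delta^2t^{-\sigma}r^{3/2}.
\]
Summing over dyadic annuli gives the first bound. The number $b$ is an average of $Mv$ over $|x|\leq2t^{1/3}$, where $M=1+O(t^{-1/3})$. This gives the next two bounds. For the last, differentiate $b$ and use \eqref{nls}. Since $\|H(\ph\chi(\cdot/t^{1/3}))\|_1\les1$, the term containing $Hu$ is $O(\delta t^{-2/3})$. All other terms are $O(\delta/t)$.
\end{proof}

We apply Lemma \ref{split} also to $v$, writing \eqref{div} as $-\Delta v-2\ph^{-1}\nabla\ph\cdot\nabla v=h/\ph$. By Lemma \ref{v} and \eqref{GN},
\begin{equation}\label{vs}
\|\nabla v_r\|_4^2\les\delta^2t^{-1/2}\tau^{-3/2},\qquad\|v_s\|_\infty+\||\nabla v_s|^2\|_{L^1\cap L^2}\les\delta t^{-\sigma/6}.
\end{equation}

\begin{lemma}\label{Ys}
The quantity $t^{-1/2}\tau^{3/2}\|Y\|_2$ is admissible.
\end{lemma}

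\begin{proof}
Now $K=4t^2MHM^{-1}$, and \eqref{comm} becomes
\[
(\pa_t+iH)Y=4M\big(\tilde V\ph v-iHN_t(\ph v)\big).
\]
For a constant $c\in\C$ with $|c|\les1$ put
\[
\Psi(c)=-4c\,x\cdot\nabla\ph-4i\big(N_t(c\ph)-\ph N_t(c)\big),\qquad\Xi(c)=H\Psi(c).
\]
Since $H\ph=0$ and $H(x\cdot\nabla\ph)=-\tilde V\ph$,
\[
\Xi(c)=4c\tilde V\ph-4i\big(VN_t(c\ph)-DN_t(c\ph)c\,V\ph-D^2N_t(c\ph)(c,c)|\nabla\ph|^2\big).
\]
By \eqref{DN} and Lemma \ref{swave}, $\Xi(0)=0$ and $\Xi$ is Lipschitz in $c$ with constant $O(\ax^{-4})$. Using also $t\pa_tN_t(c)=2N_t(c)-DN_t(c)c$, we have
\[
|\Psi|+\ax|\nabla\Psi|+t|\pa_t\Psi|\les|c|\ax^{-1},\qquad|D_c\Psi|\les\ax^{-1}.
\]
Write $\Xi(v)$ for the function obtained by inserting $c=v(x)$ in the formula for $\Xi(c)$. The chain rule and \eqref{div} give
\[
(\pa_t+iH)Y=M\Xi(v)+O\big(|v||h|+|\nabla v|^2+\ax^{-2}|v||\nabla v|\big).
\]

We remove the first term with $Z=\chi(x/\sqrt t)\Psi(b(t))$. By Lemma \ref{v} and $|M-1|\les|x|/\sqrt t$,
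\begin{gather*}
\|Z\|_2+t^{2/3}\|\pa_tZ\|_2\les\delta\tau^{1/2},\\
\|HZ-\Xi(b)\|_{L^1\cap L^2}+\|M\Xi(v)-\Xi(b)\|_{L^1\cap L^2}\les\delta t^{-\sigma/6}.
\end{gather*}
Together with \eqref{vs}, this shows that $(\pa_t+iH)(Y+iZ)=S_1+S_2$ with
\[
\|S_1\|_2\les\delta^2t^{-1/2}\tau^{-3/2}+\delta t^{-2/3}\tau^{1/2},\qquad\|S_2\|_{L^1\cap L^2}\les\delta t^{-\sigma/6}.
\]
Lemma \ref{smooth} (2) gives $\|Y\|_2\leq C_0\ep+C\delta^2t^{1/2}\tau^{-3/2}+C\delta t^{1/2-\sigma/6}\tau^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} in the singular case]
Again only $\|w\|_\infty$ remains. Since $\int V\ph\,dx=0$, we have $\int Vw\,dx=\int V\ph(v-b)\,dx=O(\delta t^{-\sigma/6})$. Hence \eqref{s4} gives
\begin{equation}\label{ws}
t^{-1}\|w_s\|_1+t^{-1/2}\|w_s\|_2\les\delta t^{-\sigma/6}.
\end{equation}
By \eqref{s2}, Lemma \ref{stat} applies to $w$ with $d=\delta\tau^{-3/2}$; in particular $|f|\les\delta$. Moreover $E=Vu=t^{-1}bV\ph+O(\delta t^{-1-\sigma/6})$ in $L^1$. Thus \eqref{prof} becomes
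\[
i\pa_tf=t^{-1}g_t(|f|)f+r+O(\delta t^{-1}\tau^{-3/2}),\qquad r=\frac{b(t)}{2it}e^{it|\xi|^2}\widehat{V\ph}(\xi).
\]
We have $|\widehat{V\ph}(\xi)|\les|\xi|$. Estimating directly, or after one integration by parts in $t$, we find for $s\leq s'\leq\min(2s,T)$
\[
\Big|\int_s^{s'}r\,dt\Big|\les\delta\min(|\xi|,|\xi|^{-1}s^{-2/3})\leq\delta s^{-1/3}.
\]
So $\Rg=\int_t^Tr\,ds=O(\delta t^{-1/3})$, and
\[
i\pa_t(f-i\Rg)=t^{-1}g_t(|f|)(f-i\Rg)+O(\delta t^{-1}\tau^{-3/2}).
\]
It follows that $\|f\|_\infty$ is admissible, and by Lemma \ref{stat} so is $\|w_r\|_\infty$.

Finally consider any disc of radius $\sqrt t$. By \eqref{vs} and Morrey's inequality, the oscillation of $v$ on it is $O(\delta\tau^{-3/4})$. By \eqref{ws}, the mean of $|v-w_r|\leq|1-\ph||v|+|w_s|$ over it is $O(\delta t^{-\sigma/6})$. Hence $\|w\|_\infty\les\|v\|_\infty\les\|w_r\|_\infty+\delta\tau^{-3/4}$.
\end{proof}

\section{Large time asymptotics}

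Fix $t_0$ so large that Proposition \ref{apriori} holds with $C(\log t_0)^{-1/4}\leq1/2$. From now on constants may depend on $t_0$. Then $\delta(T)\leq1$ implies $\delta(T)\les\ep+\delta(T)^2$. By continuity, $\delta(T)\les\ep$ throughout the interval of existence if $\ep$ is small. Hence $\|u\|_\infty\les\ep$, the solution is global, and the estimates of section 4 hold for every $T$ with $\delta\les\ep$. It suffices to prove both theorems for $t\geq t_0$.

\subsection{Proof of Theorem \ref{main}}
The bound on $\|\eta\|_\infty$ and statement (3) are contained in $\delta\les\ep$. By \eqref{loc}, $\zeta(t)=\zeta_++O(\ep^2t^{-1}\tau^{-4})$ for some $\zeta_+$. As $\omega$ is Lipschitz, $\theta(t)=\omega(|\zeta_+|)t+\theta_++O(\ep^2\tau^{-3})$ for some $\theta_+\in\R$. This proves (1) with $z_+=e^{i\theta_+}\zeta_+$.

We turn to (2). In both the regular and the singular case,
\[
\|w\|_\infty+\|f\|_\infty+t^{-1}\|w\|_2+t^{1/2}\|h\|_2+\|\varrho\|_1+t\|E\|_{L^1\cap L^2}\les\ep .
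\]
Pairing \eqref{ell} with $w$ gives $\|\nabla w\|_2\les\ep t^{1/4}$. Apply $\|(e^{it\Delta}-1)v\|_2\les t^{1/2}\|\nabla v\|_2$ to $v=w$ and $v=N_t(w)$, and change variables by $x=2t\xi$. We obtain
\begin{equation}\label{fw}
\|f(t)-w(t,2t\,\cdot)\|_2\les\ep t^{-1/4}.
\end{equation}
Since $|g_t(s)-\mu s|\les t^{-\kappa}s^{1+\kappa}$, we also obtain from \eqref{prof}
\[
i\pa_tf=\mu t^{-1}|f|f+r+O_{L^2}(\ep t^{-1-\gamma}),\qquad r=(2i)^{-1}e^{it|\xi|^2}\hat E .
\]
Lemma \ref{smooth} (2) for $V=0$, applied on dyadic intervals, shows that $\Rg=\int_t^\infty r\,ds$ converges in $L^2$ and $\|\Rg\|_2\les\ep t^{-1/2}\tau^{1/2}$. Therefore
\[
f_1=(f-i\Rg)\exp\Big(i\mu\int_{t_0}^t|f(s)|\frac{ds}s\Big)
\]
satisfies $\|\pa_tf_1\|_2\les\ep t^{-1-\gamma}$. It has a limit $F_1\in L^2$ with
\[
\|f_1-F_1\|_2+\||f|-|F_1|\|_2\les\ep t^{-\gamma}.
\]
In particular $\|F_1\|_\infty\les\ep$. The real function $\Theta=\int_{t_0}^\infty(|f|-|F_1|)\,ds/s$ exists in $L^2$, and the tail of this integral from $t$ is $O(\ep t^{-\gamma})$. With $F=F_1\exp(i\mu|F_1|\log t_0-i\mu\Theta)$ we conclude that
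\[
\|f(t)-Fe^{-i\mu|F|\log t}\|_2\les\ep t^{-\gamma}.
\]
Together with \eqref{fw} and $\eta=t^{-1}Mw$, this proves (2). If $\mu=0$, the definition of $f$ shows that $e^{-it\Delta}\eta(t)\to u_+$ in $L^2$, where $\hat u_+=2iF$. \qed

\subsection{Proof of Theorem \ref{local}}
Here $m=\int\ph_0u\,dx$, and $m$ and $a$ do not depend on $T$. Since $i\dot m=\int\ph_0N(u)\,dx$, we have $m(t_0)=m(0)+O(\ep^2)$. By \eqref{mode}, $|m|=m_\infty+O(\ep^2\tau^{-1/4})$ for some $0\leq m_\infty\les\ep$. Then \eqref{ma} and \eqref{g} give
\[
g_t(|a|)=\frac{\mu m_\infty}{2\pi\tau}+O(\ep\tau^{-5/4}).
\]
Using \eqref{mode} again, we see that the derivative of $m\exp(i\mu m_\infty(\log\tau)/2\pi)$ is $O(\ep^2t^{-1}\tau^{-5/4})$. Denote the limit of this function by $\pi ic_+$. Then $\pi ic_+=m(0)+O(\ep^2)$, $m_\infty=\pi|c_+|$, and
\[
m=\pi ic_+\exp\big(-\tfrac i2\mu|c_+|\log\tau\big)+O(\ep^2\tau^{-1/4}).
\]
In \eqref{Tw} we now have $\zeta_*=0$, and the first component of $\Tg^{-1}(0,2\pi)$ is $\ph_0$. The proof of Lemma \ref{w} gives $c=O(\ep\tau^{-2})$, so that
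\[
\int\varrho\,dx=\frac{a-c}{\beta_t}=\frac{4\pi a}\tau+O(\ep\tau^{-3}).
\]
Hence, in $H^{2,-3}$,
\[
w=\frac{2a}\tau\ph_0+O(\ep\tau^{-3})=\frac m{\pi i\tau^2}\ph_0+O(\ep\tau^{-9/4}).
\]
The theorem follows, because $u=t^{-1}Mw$ and $\|(M-1)\ph_0\|_{2,-5}\les t^{-1}$. \qed

\end{document}
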